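# A short existence proof for finite-strain viscoelasticity with accretive phase change

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiesa and Stefanelli established the existence of weak/viscosity solutions for a viscoelastic solid in which one phase grows into another at a speed depending on the deformation. Their proof uses three successive limits. We give a proof with one approximation and one limit, which covers diffuse and sharp interfaces together. It uses no existence or stability theory for viscosity solutions and no strong convergence of second gradients. It also needs fewer hypotheses.

## 1. The theorem

Let $T>0$ and $p>d\ge2$. Let $U\subset\mathbb R^d$ be a bounded connected open set with Lipschitz boundary, and let $\Gamma\subset\partial U$ be nonempty and relatively open. Put $Q=(0,T)\times U$ and
$$X=\{z\in W^{2,p}(U;\mathbb R^d): z=0\text{ on }\Gamma\},\qquad \mathcal A=\{y\in \mathrm{id}+X:\det\nabla y>0\text{ a.e.}\}.$$

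For $\varepsilon>0$, let $h_\varepsilon$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\varepsilon/2]$ and to $1$ on $[\varepsilon/2,\infty)$. Let $h_0=\mathbf 1_{[0,\infty)}$. Writing $C=F^\top F$ and $\dot C=\dot F^\top F+F^\top\dot F$, set
$$\begin{aligned}
W_\varepsilon(\sigma,F)&=(1-h_\varepsilon(\sigma))V^a(F)+h_\varepsilon(\sigma)V^r(F)+V^J(F),\\
R_\varepsilon(\sigma,F,\dot F)&=\tfrac12\,\dot C:\big[(1-h_\varepsilon(\sigma))\mathbb D^a(C)+h_\varepsilon(\sigma)\mathbb D^r(C)\big]:\dot C .
\end{aligned}$$

We assume the following, for some $c_0>0$ and $q>pd/(p-d)$.

* **(A1)** $V^a,V^r,V^J\in C^1(\mathrm{GL}_+(d);[0,\infty))$, and
$$V^a,V^r\ge c_0|F|^p-\frac1{c_0},\qquad V^a-V^r\le \frac{1+|F|^p}{c_0},\qquad V^J\ge \frac{c_0}{(\det F)^{q}}.$$
* **(A2)** $H\in C^1(\mathbb R^{d\times d\times d})$ is convex, $H(G)\ge c_0|G|^p$, and $|DH(G)|\le(1+|G|^{p-1})/c_0$.
* **(A3)** $\mathbb D^a,\mathbb D^r$ are continuous maps from symmetric matrices to symmetric fourth-order tensors, and $A:\mathbb D^i(C):A\ge c_0|A|^2$ for symmetric $A,C$ and $i=a,r$.
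* **(A4)** $f\in W^{1,\infty}(\mathbb R;L^2(U;\mathbb R^d))$, $y_0\in\mathcal A$, and $(V^a+V^r+V^J)(\nabla y_0)\in L^1(U)$.
* **(A5)** $\gamma:\mathbb R^d\times \mathrm{GL}_+(d)\to[c_\gamma,C_\gamma]$ is continuous, where $0<c_\gamma\le C_\gamma<\infty$. The set $\Omega_0\subset U$ is nonempty and open.

The unknowns are the deformation $y(t,x)$ and the time $\theta(x)\ge0$ at which $x$ joins the growing phase. We write $f(\theta-t)$ for $f(\theta(x)-t,x)$ and $a\wedge b=\min\{a,b\}$. The growth speed is
$$g_{y,\theta}(x)=\gamma\big(y(\theta(x)\wedge T,x),\nabla y(\theta(x)\wedge T,x)\big).$$

**Theorem.** *Assume (A1)–(A5) and let $\varepsilon\ge0$. There exist*
$$y\in L^\infty(0,T;W^{2,p})\cap H^1(0,T;H^1)\cap C([0,T];C^1(\overline U)),\qquad 0\le\theta\in C^{0,1}(\overline U),$$
*with $y(0)=y_0$, $y(t)\in\mathcal A$ for all $t$, $\det\nabla y>0$ on $\overline Q$, and $\theta=0$ on $\Omega_0$, such that*
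$$\int_Q\big[\partial_FW_\varepsilon(\theta-t,\nabla y)+\partial_{\dot F}R_\varepsilon(\theta-t,\nabla y,\nabla\dot y)\big]:\nabla z+DH(\nabla^2y)\,\vdots\,\nabla^2z=\int_Q f(\theta-t)\cdot z\tag{1}$$
*for all $z\in L^p(0,T;X)$, and*
$$g_{y,\theta}\,|\nabla\theta|=1\quad\text{in }U\setminus\overline{\Omega_0}\tag{2}$$
*both in the viscosity sense and almost everywhere. In particular, $1/C_\gamma\le|\nabla\theta|\le1/c_\gamma$ a.e. in $U\setminus\overline{\Omega_0}$.*

The viscosity sense is the usual one. If a smooth $\varphi$ touches $\theta$ from above at $x$, then $g_{y,\theta}(x)|\nabla\varphi(x)|\le1$. If it touches from below, then $g_{y,\theta}(x)|\nabla\varphi(x)|\ge1$.

The hypotheses of [1] imply (A1)–(A5), and its test functions belong to $L^p(0,T;X)$. The theorem therefore contains the main result [1, Theorem 2.1], once two slips in [1, Definition 2.1] are corrected. Without either correction that result would be false.

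1. The bound $|\nabla\theta|\ge1/C_\gamma$ is printed "a.e. in $U$". Since $\theta=0$ on $\Omega_0$, it must be restricted to the set where (2) is posed.
2. The touching conditions are printed for $-\theta$ instead of $\theta$, which exchanges the two inequalities. A constant test function would then forbid local maxima of $\theta$ in $U\setminus\overline{\Omega_0}$. But if $U=B_3$ and $\Omega_0=\{1<|x|<2\}$, every continuous $\theta\ge0$ vanishing on $\Omega_0$ has a local maximum in $B_1$. The distance-like solutions used in [1, Proposition 4.2] correspond to the usual convention.

## 2. Previous work and what is new

Davoli, Nik, Stefanelli and Tomassetti [2] proved local-in-time existence for a related model in linearized elasticity. For the present model, the only proof I know is that of Chiesa and Stefanelli [1]. It has three stages:

1. Solve (1) for given $\theta$ by incremental minimization, and let the time step tend to zero.
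2. Alternate between (1) and (2), and pass to the limit in this iteration.
3. Let $\varepsilon\to0$. (The authors remark that the iteration could also be run directly for $\varepsilon=0$.)

Each limit relies on strong convergence of second gradients. Equation (2) is handled by quoted well-posedness and stability theorems for viscosity solutions.

The proof below replaces this scheme by three observations.

* **The coupled Galerkin problem is solved in one step.** We apply Schauder's theorem to the pair $(y,\theta)$, as in the proof of Peano's theorem. The mechanical problem is never solved separately, so its possible nonuniqueness, which led [1] away from fixed points, plays no role. We also avoid having to show that consecutive iterates share a subsequential limit, a point that the iteration in [1] leaves unaddressed.
* **Each point changes phase at most once.** The inequality $\int_0^T h_\delta'(\theta(x)-t)\,dt\le1$ gives an energy bound independent of $\theta$ and of the interface width $\delta$. The width can therefore shrink during the Galerkin limit.
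* **With the stress frozen, (1) is a convex minimization problem.** Weak lower semicontinuity is then enough to pass to the limit.

Four hypotheses of [1] become unnecessary: the uniform monotonicity of $DH$, the Lipschitz continuity of $\gamma$, the bound $h_\varepsilon'\le2/\varepsilon$, and the condition $\Omega_0+B_{C_\gamma T}\subset\subset U$. In particular, the growing phase may reach $\partial U$.

The individual tools are known. Lemma 1 combines the determinant argument of Healey and Krömer [3] with the compactness argument for Korn constants of Mielke and Roubíček [4]. Lemma 2 is the classical travel-time formula, see [5]. Galerkin schemes have been used for other second-grade materials, for example in [6, 7]. Our last step is a variational form of Minty's trick.

We prove both lemmas. Apart from textbook analysis, we quote only the following inequality, which [1] also uses.

**Korn's inequality** (Pompe [8, inequality (∗)], extending Neff [9]). *Let $P\in C(\overline U;\mathbb R^{d\times d})$ have $\det P>0$ on $\overline U$. There is $c>0$ such that $\|\nabla v\,P+(\nabla v\,P)^\top\|_{L^2}\ge c\|\nabla v\|_{L^2}$ for all $v\in H^1(U;\mathbb R^d)$ vanishing on $\Gamma$.*

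## 3. Two lemmas

For $y\in\mathcal A$ put
$$N(y)=1+\int_U|\nabla y|^p+|\nabla^2y|^p+(\det\nabla y)^{-q}.$$
With $\alpha=1-d/p$, the Poincaré and Morrey inequalities give a constant $c$ such that
$$\|y\|_{W^{2,p}}^p+\|y\|_{C^{1,\alpha}(\overline U)}^p\le c\,N(y).\tag{3}$$

**Lemma 1.** *For $M<\infty$, the set $K_M=\{y\in\mathcal A:N(y)\le M\}$ is compact in $C^1(\overline U)$, and its elements satisfy $\det\nabla y>0$ on $\overline U$. There is $c_M>0$ such that*
$$\int_UR_\delta(\sigma,\nabla y,\nabla v)\ge c_M\|v\|_{H^1}^2\tag{4}$$
*for all $y\in K_M$, $v\in X$, $\delta\ge0$ and measurable $\sigma:U\to\mathbb R$.*

*Proof.* By (3), $K_M$ is precompact in $C^1(\overline U)$. It is closed by weak lower semicontinuity in $W^{2,p}$ and Fatou's lemma, with $0^{-q}=\infty$.

Suppose that $y\in K_M$ and $\det\nabla y(x_0)=0$ for some $x_0\in\overline U$. Hölder continuity gives $(\det\nabla y(x))^{-q}\ge c|x-x_0|^{-\alpha q}$ with $c>0$. Since $\alpha q>d$ and $U$ contains an open cone with vertex $x_0$, this contradicts $N(y)<\infty$.

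Now let
$$k(y)=\inf\big\{\|\nabla v^\top\nabla y+\nabla y^\top\nabla v\|_{L^2}:v\in X,\ \|v\|_{H^1}=1\big\}.$$
For $P=(\nabla y)^{-1}$ we have
$$P^\top(\nabla v^\top\nabla y+\nabla y^\top\nabla v)P=\nabla v\,P+(\nabla v\,P)^\top .$$
Hence $k(y)>0$ by the Korn and Poincaré inequalities. Since $|k(y)-k(\tilde y)|\le2\|\nabla y-\nabla\tilde y\|_\infty$, the function $k$ is bounded away from zero on the compact set $K_M$. Together with (A3), this gives (4). ∎

Since $U$ is a bounded Lipschitz domain, there is $\kappa$ such that any $x,x'\in U$ are joined by a polygonal path in $U$ of length at most $\kappa|x-x'|$. Let
$$\Theta=\{\theta:\overline U\to[0,\infty):\ \theta=0\text{ on }\Omega_0,\ \operatorname{Lip}\theta\le\kappa/c_\gamma\}.$$
This is a compact convex subset of $C(\overline U)$. Its elements are bounded by $L=\kappa\operatorname{diam}(U)/c_\gamma$. For $g\in C(\overline U;[c_\gamma,C_\gamma])$ and $x\in U$, define the travel time
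$$\mathcal T g(x)=\inf\Big\{\int_\xi\frac{ds}{g}:\ \xi\text{ is a polygonal path in }U\text{ from }\Omega_0\text{ to }x\Big\}.$$

**Lemma 2.** *The map $\mathcal T:C(\overline U;[c_\gamma,C_\gamma])\to\Theta$ is continuous. The function $\theta=\mathcal Tg$ solves $g|\nabla\theta|=1$ in $U\setminus\overline{\Omega_0}$, in the viscosity sense and almost everywhere.*

*Proof.* Concatenating paths shows that $\mathcal Tg$ is $(\kappa/c_\gamma)$-Lipschitz, so it extends to an element of $\Theta$. With $\eta=\|g-\tilde g\|_\infty/c_\gamma$ we have $1/g\le(1+\eta)/\tilde g$. Thus $\mathcal Tg\le\mathcal T\tilde g+L\eta$, and continuity follows by symmetry.

Let $\overline{B_r(x)}\subset U\setminus\overline{\Omega_0}$. Then
$$\theta(x)-\min_{\partial B_r(x)}\theta=\frac r{g(x)}+o(r)\qquad(r\to0).$$
For "$\le$", append a radius to a path ending on the sphere. For "$\ge$", cut a path from $\Omega_0$ to $x$ at its last point on the sphere; the final piece lies in the ball and has length at least $r$.

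On the other hand, every $\varphi$ that is differentiable at $x$ satisfies
$$\varphi(x)-\min_{\partial B_r(x)}\varphi=r|\nabla\varphi(x)|+o(r).$$
Comparing the two expansions gives $g(x)|\nabla\varphi(x)|\le1$ if $\varphi$ touches $\theta$ from above at $x$, and the reverse inequality if it touches from below. Where $\theta$ is differentiable we may take $\varphi=\theta$, so Rademacher's theorem gives the equation almost everywhere. ∎

## 4. Proof of the theorem

We use the representative $f(\sigma,x)=f(0,x)+\int_0^\sigma f'(s,x)\,ds$, where $f'=\partial_\sigma f$. It is locally absolutely continuous in $\sigma$ for a.e. $x$. For $\theta\in\Theta$ and $t\in[0,T]$,
$$|f(\theta(x)-t,x)|\le f^*(x):=|f(0,x)|+\int_{-T}^L|f'(\sigma,x)|\,d\sigma,\tag{5}$$
and $f^*\in L^2(U)$ by Minkowski's inequality.

### Step 1. The energy

The constants in this step are independent of $\delta>0$ and $\theta\in\Theta$. For $y\in\mathcal A$ with $N(y)<\infty$, put
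$$E(t,y)=C_0+\int_UW_\delta(\theta-t,\nabla y)+H(\nabla^2y)-f(\theta-t)\cdot y .$$
By (3) and (5), the load term is bounded by a constant times $N(y)^{1/p}$. By (A1), (A2), (A4) and Young's inequality, we can therefore fix $C_0$ and $E_0$ such that
$$E(t,y)\ge\tfrac{c_0}2N(y),\qquad E(0,y_0)\le E_0.\tag{6}$$

By (A1), (3) and (6), there is $C_1$ such that $(V^a-V^r)(\nabla y)\le C_1E(t,y)$ and $|y|\le C_1E(t,y)$ everywhere in $U$. As $h_\delta'\ge0$, for a.e. $t$ and all such $y$ we obtain
$$\partial_tE(t,y):=\int_Uh_\delta'(\theta-t)(V^a-V^r)(\nabla y)+f'(\theta-t)\cdot y\ \le\ \mu(t)E(t,y),\tag{7}$$
where $\mu(t)=C_1\int_U\big(h_\delta'(\theta-t)+|f'(\theta-t)|\big)dx$. Integrating first in $t$ gives
$$\int_0^T\mu\,dt\le m:=C_1\big(|U|+\|f^*\|_{L^1}\big).\tag{8}$$

Fix $M=2E_0e^m/c_0$ and $K=K_M$. By (6), $y_0\in K$.

By Lemma 1, the set $Z=\{(y(x),\nabla y(x)):y\in K,\ x\in\overline U\}$ is a compact subset of $\mathbb R^d\times\mathrm{GL}_+(d)$. Our solution will take values in $K$. So, by Tietze's theorem, we may replace $\gamma$ by a continuous function $\mathbb R^d\times\mathbb R^{d\times d}\to[c_\gamma,C_\gamma]$ that agrees with it on $Z$. Then
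$$\Psi:C([0,T];C^1(\overline U))\times\Theta\to\Theta,\qquad\Psi(y,\theta)=\mathcal Tg_{y,\theta},$$
is well defined. It is also continuous. Indeed, if $(y_j,\theta_j)\to(y,\theta)$, then $(y_j,\nabla y_j)$ converges uniformly on $\overline Q$ to a uniformly continuous limit. Hence $g_{y_j,\theta_j}\to g_{y,\theta}$ uniformly, and Lemma 2 applies.

### Step 2. The coupled Galerkin problem

Choose finite-dimensional subspaces $X_1\subset X_2\subset\cdots$ whose union is dense in the separable space $X$. Let $\delta_n=\varepsilon$ if $\varepsilon>0$, and $\delta_n=1/n$ if $\varepsilon=0$. Fix $n$, write $\delta=\delta_n$, and set
$$Y=y_0+X_n,\qquad O=\{y\in Y:\det\nabla y>0\text{ on }\overline U\}.$$

For $(t,y,\theta)\in[0,T]\times O\times\Theta$, define the velocity $v=v(t,y,\theta)\in X_n$ by requiring that, for all $z\in X_n$,
$$\int_U\big[\partial_FW_\delta(\theta-t,\nabla y)+\partial_{\dot F}R_\delta(\theta-t,\nabla y,\nabla v)\big]:\nabla z+DH(\nabla^2y)\,\vdots\,\nabla^2z=\int_Uf(\theta-t)\cdot z.\tag{9}$$
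This is a square linear system for $v$. Its matrix is positive definite by Lemma 1, since $N(y)<\infty$ and $\partial_{\dot F}R_\delta:\dot F=2R_\delta$. Its matrix and right-hand side are continuous in $(t,y,\theta)$, by (A2), (5) and dominated convergence. Hence $v$ is well defined and continuous.

The set $O$ is open in $Y$ and contains the compact set $K\cap Y$. Choose $\lambda\in C_c(O;[0,1])$ with $\lambda=1$ on $K\cap Y$. The field $b=\lambda(y)v(t,y,\theta)$, extended by zero, is continuous on $[0,T]\times Y\times\Theta$. It has compact support, so $\|b\|_X\le B$ for some $B$.

Let $\mathcal C$ be the set of $B$-Lipschitz curves $y:[0,T]\to Y$ with $y(0)=y_0$. It is convex and compact in the uniform topology. The map
$$(y,\theta)\longmapsto\Big(y_0+\int_0^{\,\cdot}b(s,y(s),\theta)\,ds,\ \ \Psi(y,\theta)\Big)$$
sends $\mathcal C\times\Theta$ continuously into itself. By Schauder's theorem it has a fixed point $(y_n,\theta_n)$:
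$$\dot y_n=b(t,y_n,\theta_n),\qquad y_n(0)=y_0,\qquad\theta_n=\Psi(y_n,\theta_n).\tag{10}$$

We show that the cutoff is inactive. The $C^1$ curve $y_n$ starts in the compact set $\operatorname{supp}\lambda\subset O$ and has zero velocity outside it, so it stays there. Let $\mathcal E(t)=E(t,y_n(t))$, with $\theta=\theta_n$. For a.e. $x$, the integrand of $\mathcal E$ is absolutely continuous in $t$, and its derivative is integrable over $Q$. Thus $\mathcal E$ is absolutely continuous and can be differentiated under the integral sign. Taking $z=\dot y_n=\lambda(y_n)v$ in (9) and using (7), we obtain
$$\dot{\mathcal E}+2\lambda(y_n)\int_UR_\delta(\theta_n-t,\nabla y_n,\nabla v)=\partial_tE(t,y_n)\le\mu\,\mathcal E .$$
Gronwall's lemma, (6) and (8) give
$$\mathcal E(t)+2\int_0^t\lambda(y_n)\int_UR_\delta(\theta_n-s,\nabla y_n,\nabla v)\,dx\,ds\le E_0e^m .$$
By (6), $y_n(t)\in K$ for all $t$. Therefore $\lambda(y_n)\equiv1$, and (9) holds with $(y,\theta,v)=(y_n(t),\theta_n,\dot y_n(t))$. Together with (4), this yields bounds independent of $n$:
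$$y_n(t)\in K\quad(0\le t\le T),\qquad\int_0^T\|\dot y_n\|_{H^1}^2\,dt\le\frac{E_0e^m}{2c_M}.\tag{11}$$

### Step 3. The limit

By (11), the curves $y_n:[0,T]\to K$ are equicontinuous in the $H^1$ norm. On the compact set $K$, the $H^1$ and $C^1$ metrics are uniformly equivalent. The Arzelà–Ascoli theorem, (3) and the compactness of $\Theta$ give a subsequence with
$$\begin{gathered}
y_n\to y\ \text{ in }C([0,T];C^1(\overline U)),\qquad\theta_n\to\theta\ \text{ in }\Theta,\\
y_n\rightharpoonup y\ \text{ in }H^1(0,T;H^1)\text{ and in }L^p(0,T;W^{2,p}).
\end{gathered}$$
Then $y(0)=y_0$ and $y(t)\in K$ for all $t$, so $y$ has the asserted regularity and positive determinant. By (10) and the continuity of $\Psi$, we have $\theta=\mathcal Tg_{y,\theta}$. Lemma 2 now proves (2).

It remains to prove (1). Let $S$ be the stress in square brackets in (1), and put
$$S_n=\partial_FW_{\delta_n}(\theta_n-t,\nabla y_n)+\partial_{\dot F}R_{\delta_n}(\theta_n-t,\nabla y_n,\nabla\dot y_n).$$
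Whether $\varepsilon>0$ or $\varepsilon=0$, we have $h_{\delta_n}(\theta_n(x)-t)\to h_\varepsilon(\theta(x)-t)$ off the graph $\{t=\theta(x)\}$, which is a null set. Moreover, $\nabla y_n$ converges uniformly and stays in a compact subset of $\mathrm{GL}_+(d)$. So $S_n$ is an affine function of $\nabla\dot y_n$ whose coefficients are uniformly bounded and converge a.e. to those of $S$. Dominated convergence, the weak convergence of $\nabla\dot y_n$, and (5) give
$$S_n\rightharpoonup S\quad\text{and}\quad f(\theta_n-t)\to f(\theta-t)\qquad\text{in }L^2(Q).\tag{12}$$

Regard $S_n$ and $S$ as fixed functions. On $y_0+L^p(0,T;X)$ define
$$\begin{aligned}
J_n(w)&=\int_QH(\nabla^2w)+S_n:\nabla w-f(\theta_n-t)\cdot w,\\
J(w)&=\int_QH(\nabla^2w)+S:\nabla w-f(\theta-t)\cdot w.
\end{aligned}$$
By (A2) and $p>2$, these functionals are convex, continuous and Gâteaux differentiable. Equation (9) says that $y_n$ is a critical point, hence a minimizer, of $J_n$ on $y_0+L^p(0,T;X_n)$. Thus, for every $k$ and every $w\in y_0+L^p(0,T;X_k)$,
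$$J(y)\le\liminf_{n\to\infty}J_n(y_n)\le\lim_{n\to\infty}J_n(w)=J(w).$$
The first inequality uses the weak lower semicontinuity of $\int_QH$, together with (12) and the uniform convergence of $y_n$ and $\nabla y_n$.

Such $w$ are dense in $y_0+L^p(0,T;X)$, by approximation with simple functions. Hence $y$ minimizes $J$ on this whole affine space. Its Euler–Lagrange equation is (1). ∎

**Remark.** The bounds (11) pass to the limit and do not depend on $\varepsilon$. Step 3, with $X_n=X$ and $\delta_n=\varepsilon_n\to0$, therefore also shows that the diffuse-interface solutions constructed here converge uniformly, along a subsequence, to a sharp-interface solution.
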